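\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{A Converse to the Monodromy Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which mixed Hodge numbers, and in particular which Jordan
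forms, occur on a generalized eigenspace of the monodromy of an
isolated hypersurface singularity in $n\ge 2$ variables. For every
root of unity, Steenbrink's necessary conditions are sufficient.
\end{abstract}
\maketitle

\begin{quote}
Seen across, a range; seen from the end, a single peak.

\hfill Su Shi
\end{quote}

\section{Introduction}

Let $f$ be a complex polynomial in $n$ variables which vanishes at the
origin and has an isolated critical point there. The reduced
cohomology of its Milnor fibre lies in degree $n-1$. It is the sum of
the generalized eigenspaces $H_\lambda(f)$ of the monodromy $T$, where
$\lambda$ runs through the roots of unity. Steenbrink's mixed Hodge
structure \cite{St1} attaches to each of them a polynomial
$$Q_\lambda(f)=\sum_{p,q}h^{p,q}\big(H_\lambda(f)\big)\,u^pv^q .$$
This polynomial determines the Jordan form of $T$ at $\lambda$, as
well as the spectral numbers belonging to $\lambda$. Our purpose is to
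find, for given $n$ and $\lambda$, exactly which polynomials occur
(theorem \ref{intro}, and theorem \ref{main} for a version with
several eigenvalues).

The necessary conditions are contained in Steenbrink's form of the
monodromy theorem. Put $w=n-1$ if $\lambda\ne1$, and $w=n$ if
$\lambda=1$. The logarithm $N$ of the unipotent part of $T$ has type
$(-1,-1)$, and the weight filtration on $H_\lambda(f)$ is the
filtration of $N$ centered at $w$. The numbers
$h^{p,q}=h^{p,q}(H_\lambda(f))$ satisfy
\begin{gather}
h^{p,q}=0\quad\text{unless}\quad 0\le p,q\le n-1,\label{c1}\\
h^{p,q}=h^{w-q,w-p},\qquad
h^{p-1,q-1}\le h^{p,q}\quad\text{for}\quad p+q\le w,\label{c2}\\
h^{p,q}=h^{q,p}\quad\text{if}\quad\lambda=\pm1.\label{c3}
\end{gather}

The question of how sharp the monodromy theorem is has a long history.
Two classical examples, due to A'Campo \cite{AC} and to Malgrange
\cite{Ma}, are
$$(x_1^2+x_2^3)(x_1^3+x_2^2)\qquad\text{and}\qquad
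(x_1\cdots x_n)^2+x_1^{2n+2}+\ldots+x_n^{2n+2}.$$
The first shows that $T$ can have infinite order, the second that it
can have a Jordan block of size $n$. Such examples exhibit one block.
They leave open whether the presence of one block, or of one Hodge
type, forces the presence of others. The main theorem says that within
an eigenspace nothing more is forced.

\begin{thm}\label{intro}
Let $n\ge2$, and let $\lambda$ be a root of unity. Non-negative
integers $h^{p,q}$ are the Hodge numbers of $H_\lambda(f)$ for some
isolated hypersurface singularity $f$ in $n$ variables if and only if
they satisfy \eqref{c1}, \eqref{c2} and \eqref{c3}.
\end{thm}

For instance, in any number of variables there is a singularity for
which $H_\lambda$, with $\lambda=e^{2\pi i/3}$, is a line of type
$(n-1,0)$. There is another for which $H_{-1}$ is a plane of type
$(n-1,0)+(0,n-1)$.

This is a local form of the construction problem for Hodge numbers
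posed by Simpson \cite{Si}. For smooth projective varieties,
Schreieder \cite{Sch} solved it for large parts of the Hodge diamond,
and also found inequalities beyond those of Lefschetz. Paulsen and
Schreieder \cite{PS} solved it modulo an arbitrary integer. For
singularities, the Jordan form has been computed in important classes:
by Artal \cite{Ar} for superisolated surface singularities, and by
Matsui--Takeuchi \cite{MT} and Stapledon \cite{Sta} for Newton
non-degenerate ones. N\'emethi \cite{Ne} related the Hodge numbers to
the real Seifert form. We know of no earlier characterization, for
general $n$, of the Hodge numbers or of the Jordan forms which occur at
a given eigenvalue.

We do not solve the problem of prescribing all eigenspaces at once.
There are further conditions in that case. Galois conjugate
eigenvalues have the same Jordan form, and for $n=2$ the vanishing of
$H_1$ forces $T$ to have finite order \cite{Le}. We do show that
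finitely many non-real eigenvalues can be treated independently,
provided none of their orders divides another.

The proof runs as follows. On a modification of $\C^n$, the polynomial
$Q_\lambda(f)$ is a sum of local terms, and the term at a normal
crossing point vanishes as soon as one multiplicity $d$ there satisfies
$\lambda^d\ne1$. The multiplicities of $f$ along exceptional divisors
can be prescribed modulo any integer. (Veys \cite{Ve} uses a similar
freedom for differential forms.) We can therefore make all the terms
vanish except those at finitely many points, and at these points
insert germs of our choice, even non-reduced ones. This is theorem
\ref{glue}. It extends the way in which a superisolated singularity
\cite{Lu}, \cite{Ar} is assembled from the singular points of its
tangent cone.

It then remains to find a germ for each single Jordan block. For size
$n$ we use a variant of Malgrange's example. A smaller block comes
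from a singularity $g$ in $n-1$ variables by way of
$$F=x^a(g-x)^e.$$
The substitution $x=gs$ turns $F$ into $g^{a+e}s^a(1-s)^e$. Thus an
eigenspace of $g$ gets multiplied by the cohomology of a rank one
local system on $\P^1\setminus\{0,1,\infty\}$, the line whose period
is Euler's beta integral. It has type $(1,0)$ or $(0,1)$, and the
choice of $a$ and $e$ lets us take either. The effect is that of van
Geemen's half twist \cite{vG}.

\section{Admissible Germs}

Let $F$ be a regular function on a complex variety $X$, with
$X\setminus F^{-1}(0)$ smooth and dense. The nearby cycles $\psi_F$ of
the constant sheaf underlie a complex of mixed Hodge modules on
$F^{-1}(0)$, on which the semisimple part of the monodromy acts
\cite{Sa1}. For $Z\subset F^{-1}(0)$ locally closed we put
$$P_\lambda(F,Z)=\sum_{i,p,q}(-1)^i\,
h^{p,q}\big(H^i_c(Z,\psi_F)_\lambda\big)\,u^pv^q.$$
This is additive in $Z$. It vanishes if $\lambda$ is not an eigenvalue
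on the cohomology of the Milnor fibre at any point of $Z$. If
$\pi:Y\to X$ is a proper modification which is an isomorphism over
$X\setminus F^{-1}(0)$, then
\begin{equation}\label{modif}
P_\lambda(F,Z)=P_\lambda(F\circ\pi,\pi^{-1}Z).
\end{equation}
For any non-zero polynomial $F$ in $n$ variables with $F(0)=0$, we
define
$$Q_\lambda(F)=(-1)^{n-1}\big(P_\lambda(F,\{0\})-\delta_{\lambda,1}\big).$$
For an isolated singularity this is the polynomial of the
introduction.

Suppose now that $X$ is smooth and that the divisor $\sum N_iE_i$ of
$F$ has simple normal crossings. Write $E_I^\circ$ for the set of
points lying on $E_i$ exactly for $i\in I$. Near such a point,
$F=\eta\prod_{i\in I}z_i^{N_i}$ with $\eta$ a unit. If the order $m$
of $\lambda$ divides $N_i$ for all $i\in I$, the covers $\xi^m=\eta$
glue to an unramified cyclic cover of $E_I^\circ$. Let $\sL$ be its
rank one local system belonging to $\lambda$. We write $E(Z,\sL)$ for
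the Hodge--Deligne polynomial of $H^*_c(Z,\sL)$. We shall use the
formula of Denef and Loeser (\cite{DL1}, \cite{DL3}; see \cite{GLM},
section 3, for the version with mixed Hodge modules).

\begin{prop}\label{DL}
Let $Z\subset E_I^\circ$ be locally closed, with $I\ne\emptyset$. If
$\lambda^{N_i}=1$ for all $i\in I$, then
$$P_\lambda(F,Z)=(1-uv)^{|I|-1}E(Z,\sL).$$
Otherwise $P_\lambda(F,Z)=0$.
\end{prop}

\begin{cor}\label{compare}
Let $\lambda^M=1$, and assume that the divisor of $F$ has simple
normal crossings near $Z$. Let $F'=F\varphi^M\eta$ near $Z$, where
$\varphi$ is regular with zeros contained in $F^{-1}(0)$, and $\eta$
is a unit equal to $1$ on $Z$. Then
$P_\lambda(F',Z)=P_\lambda(F,Z)$.
\end{cor}
\begin{proof}
The strata, the multiplicities modulo $M$, and the local systems on
$Z$ are the same for $F$ and $F'$.
\end{proof}

For $\lambda=1$ the formula does not involve the multiplicities, so
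\begin{equation}\label{square}
Q_1(cG^2)=Q_1(G)\qquad\text{for } c\in\C^\times .
\end{equation}
We also need two cases of the motivic Thom--Sebastiani theorem
(\cite{DL2}, \cite{GLM}), which holds whether or not the singularity
of $G$ is isolated. If $y$ is a new variable, then
\begin{equation}\label{TS}
Q_{-1}(G+y^2)=Q_1(G),\qquad Q_1(G+y^2)=uv\,Q_{-1}(G).
\end{equation}

At points without normal crossings we use the following standard
observation.

\begin{lem}\label{circle}
Suppose that the analytic germ $(X,y)$ is embedded in some $(\C^N,0)$
so as to be stable under a diagonal action of the circle, and that
$F(c\cdot z)=c^kF(z)$ on it. If $\lambda^k\ne1$, then $\lambda$ is not
an eigenvalue on the cohomology of the Milnor fibre at $y$.
\end{lem}
\begin{proof}
We have $k\ne0$, and the action preserves the balls about $0$. Hence
$e^{2\pi i/k}$ acts as a geometric monodromy, and $T^k=1$.
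\end{proof}

Let $\Lambda$ be a finite set of roots of unity, with
$1\notin\Lambda$.

\begin{defn}\label{adm}
A polynomial $F=x^a\prod_jh_j^{e_j}$, where $x$ is one of the
coordinates of $\C^n$ and $a,e_j\ge1$, is {\it $\Lambda$-admissible}
if
\begin{itemize}
\item[(i)] on a punctured Zariski neighborhood of $0$, the divisors of
$x$ and of the $h_j$ are smooth and meet transversally;
\item[(ii)] $\lambda^a\ne1$ and $\lambda^{e_j}\ne1$ for all $j$ and
all $\lambda\in\Lambda$.
\end{itemize}
\end{defn}

Nothing is required at the origin itself, and $F$ need not be reduced.

For $p,q\ge0$ with $p+q\le n-1$, put
$$B^n_{p,q}=u^pv^q\big(1+uv+\ldots+(uv)^{n-1-p-q}\big).$$
This is the polynomial of one Jordan block of size $n-p-q$. Whenever
the terms are defined, one has
\begin{equation}\label{rec}
B^n_{p,q}=uB^{n-1}_{p-1,q}=vB^{n-1}_{p,q-1}=uvB^{n-2}_{p-1,q-1}.
\end{equation}
Let $\mathcal B_n$ be the set of sums $\sum c_{p,q}B^n_{p,q}$ with
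integers $c_{p,q}\ge0$. We call such a sum {\it symmetric} if
$c_{p,q}=c_{q,p}$. For $\lambda\ne1$, conditions \eqref{c1} and
\eqref{c2} say that $\sum h^{p,q}u^pv^q$ lies in $\mathcal B_n$, the
coefficients being $c_{p,q}=h^{p,q}-h^{p-1,q-1}$. For $\lambda=1$ they
say that it lies in $uv\mathcal B_{n-1}$. Theorem \ref{intro} is thus
contained in the following more precise statement.

\begin{thm}\label{main}
Let $n\ge2$. In each of the following cases there is a polynomial $f$
in $n$ variables, with an isolated singularity at $0$, which has the
given invariants.
\begin{itemize}
\item[(a)] $Q_{\lambda_i}(f)=R_i$ for $i=1,\ldots,r$. Here the
$\lambda_i$ are roots of unity of orders $m_i\ge3$, with $m_i\nmid m_j$
for $i\ne j$, and the $R_i\in\mathcal B_n$ are arbitrary.
\item[(b)] $Q_{-1}(f)=R$, with $R\in\mathcal B_n$ symmetric.
\item[(c)] $Q_1(f)=uvR$, with $R\in\mathcal B_{n-1}$ symmetric.
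\end{itemize}
\end{thm}

We record some consequences.

\begin{remark}
(i). At a non-real $\lambda$, every Jordan form with blocks of size at
most $n$ occurs. At $\lambda=-1$ the only further condition is that
the number of blocks of size $k$ be even when $n-k$ is odd. At
$\lambda=1$ the conditions are those for $-1$, with $n-1$ in place of
$n$.

(ii). The multiplicities of the spectral numbers in one class modulo
$\Z$ are the dimensions of the Hodge graded pieces of one eigenspace.
So for a rational $\alpha\in(0,1)$ other than $1/2$, the
multiplicities of $\alpha,\alpha+1,\ldots,\alpha+n-1$ can be any
non-negative integers. In particular they need not be unimodal, and
they can have arbitrary gaps. For the classes of $0$ and $1/2$, the
symmetry of the spectrum is the only condition.

(iii). By \cite{Ne}, the part of the real Seifert form belonging to a
non-real $\lambda$ is classified by the sizes of the Jordan blocks
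together with one sign for each block. For blocks of a given size, the
sign is governed by the parity of $p$. Hence the blocks of size less
than $n$ can have arbitrary signs and multiplicities. Those of size
$n$ all have the same sign, and their number is arbitrary.

(iv). For $n\ge3$, the group $H^{n-1}$ of the link of $f$ is the
quotient of $H_1(f)$ by the image of $N$, as a mixed Hodge structure
\cite{St2}. Its Hodge numbers can therefore be any symmetric array of
non-negative integers supported in $p,q\le n-1$, $p+q\ge n$.
\end{remark}

\section{Gluing Local Terms}

In this section we show that the polynomials of admissible germs can
be added, with no error term.

\begin{thm}\label{glue}
Let $n\ge2$, and let $F_1,\ldots,F_r$, $r\ge0$, be
$\Lambda$-admissible polynomials in $n$ variables. There is a
polynomial $f$ in $n$ variables, with an isolated singularity at $0$,
such that
$$Q_\lambda(f)=\sum_{j=1}^rQ_\lambda(F_j)\qquad
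\text{for all }\lambda\in\Lambda.$$
\end{thm}

Fix a common multiple $M$ of the orders of the elements of $\Lambda$.
We first get rid of the multiple components other than $x=0$, by
adding a term of high order. In general such a term creates new
eigenvalues (compare \cite{Sa2}, \cite{GLM}). We choose it so that
none of them lies in $\Lambda$.

\begin{lem}\label{reduce}
Let $F=x^ah$, with $h=\prod h_j^{e_j}$, be $\Lambda$-admissible. There
is a polynomial $h'$ whose divisor is smooth and transversal to $x=0$
on a punctured neighborhood of $0$, such that
$Q_\lambda(x^ah')=Q_\lambda(F)$ for all $\lambda\in\Lambda$.
\end{lem}
\begin{proof}
Let $U$ be a small affine neighborhood of $0$. By condition (i) and
\cite{Sz}, there is a composition of blow-ups $\pi:Y\to U$, an
isomorphism over $U\setminus\{0\}$, such that $Y$ is smooth, the fibre
$\pi^{-1}(0)=\bigcup E_i$ is a divisor, and $F\circ\pi$ has simple
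normal crossings. Choose $A=\sum a_iE_i$, with all $a_i>0$, such that
$-A$ is ample. Put
$$D=\sum_i\big(1-a\,\ord_{E_i}(x)\big)E_i+\ell MA=\sum_id_iE_i.$$
For $\ell$ large, we have $d_i>\ord_{E_i}(h)$ for all $i$, and
$\sO_Y(-D)$ is generated by a finite dimensional space $V$ of
polynomials. Take a general $\varphi\in V$, and put $h'=h+\varphi$ and
$F'=x^ah'$. By Bertini's theorem, $h'$ has the required smoothness and
transversality, and $F\varphi$ has a simple normal crossing divisor on
$Y$. The functions $F$ and $\varphi$ have no common non-exceptional
component. Moreover
\begin{equation}\label{one}
\ord_{E_i}(x^a\varphi)\equiv1\mod M.
\end{equation}

Let $H\subset Y$ be the strict transform of $h=0$. Near
$\pi^{-1}(0)\setminus H$, the quotient $\varphi/h$ is regular, and it
vanishes on $\pi^{-1}(0)$. Since $F'=F(1+\varphi/h)$, corollary
\ref{compare} shows that $\pi^{-1}(0)\setminus H$ makes the same
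contribution for $F$ and for $F'$.

Now let $y\in\pi^{-1}(0)\cap H$. Choose local analytic coordinates in
which $F$ and $x^a\varphi$ are monomials times units. Let $z_1=0$
define one of the $E_i$, and let $z_2=0$ define the strict transform
of one of the $h_j$. The monomial of $x^a\varphi$ contains $z_1^c$,
with $c\equiv1 \bmod M$ by \eqref{one}, and does not contain $z_2$.
The monomial of $F$ contains $z_1^{c'}z_2^{e_j}$ for some $c'$.
Multiplying first $z_1$ and then $z_2$ by units, we may assume that
$x^a\varphi$ and $F$ are both exactly monomials. Let the circle act
with weight $e_j$ on $z_1$, with weight $c-c'$ on $z_2$, and trivially
on the other coordinates. Then $F$ and $F'=F+x^a\varphi$ both have
weight $ce_j$, and $\lambda^{ce_j}=\lambda^{e_j}\ne1$. By lemma
\ref{circle}, $\pi^{-1}(0)\cap H$ contributes to neither function. The
lemma follows from \eqref{modif}.
\end{proof}

\begin{lem}\label{jet}
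Let $a\ge1$, and let the divisor of $h$ be smooth and transversal to
$x=0$ on a punctured neighborhood of $0$. There is an integer $K$ with
the following property. If $d\ge a$, $d\equiv a\bmod M$, and $h'$ is
regular at $0$ with $h'-h\in\mathfrak m_0^K$, then
$$P_\lambda(x^dh',\{0\})=P_\lambda(x^ah,\{0\})\qquad
\text{for all }\lambda\in\Lambda.$$
\end{lem}
\begin{proof}
Take $\pi:Y\to U$ for $xh$ as in the preceding proof, and let $K$
exceed all the $\ord_{E_i}(h)$. Then $h$ and $h'$ have the same order
along each $E_i$, and the local equations of their strict transforms
agree on $\pi^{-1}(0)$. So $x^dh'$ also has simple normal crossings
near $\pi^{-1}(0)$. The strict transforms have multiplicity $1$, and
their points contribute nothing by proposition \ref{DL}. On the rest
of $\pi^{-1}(0)$ the unit $h'/h$ is equal to $1$, and corollary
\ref{compare} applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{glue}]
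By lemma \ref{reduce} we may assume $F_j=x^{a_j}h_j$, with $h_j$ as in
lemma \ref{jet}. Fix an integer $K$ which works in that lemma for all
$j$.

Let $\pi:Y\to\C^n$ be obtained by blowing up the origin, and then $r$
distinct points of the exceptional divisor. Write $D_0$ for the strict
transform of the first exceptional divisor, and $D_1,\ldots,D_r$ for
the others. Choose $y_j\in D_j\setminus D_0$. We identify a Zariski
neighborhood of $y_j$ with one of $0\in\C^n$, in such a way that $D_j$
is given by $x=0$. Let $A$ be a positive combination of all the $D_j$
with $-A$ ample, and put
$$D=D_0+\sum_{j=1}^ra_jD_j+\ell MA=\sum_{j=0}^rd_jD_j,\qquad
\sI=\prod_{j=1}^r\mathfrak m_{y_j}^K .$$
For $\ell$ large, $\sI(-D)$ is globally generated and
$H^1(Y,\sI(-D))=0$. Global sections of $\sO_Y(-D)$ are polynomials on
$\C^n$. By the vanishing of $H^1$ there is one, say $f_0$, with
$$f_0/x^{d_j}\equiv h_j\mod\mathfrak m_{y_j}^K
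\qquad\text{for }j=1,\ldots,r.$$
Let $f$ be the sum of $f_0$ and a general member of a finite
dimensional space of sections generating $\sI(-D)$. The divisor of $f$
on $Y$ is $D+H$. By Bertini's theorem, away from the points $y_j$ the
divisor $H$ is smooth and transversal to all strata of $D$. In
particular $f=0$ is a smooth divisor on $\C^n\setminus\{0\}$. As
$d_0\ge2$, the origin is an isolated singularity of $f$.

Let $\lambda\in\Lambda$. Since $d_0\equiv1$ and $d_j\equiv a_j$ modulo
$M$, we have $\lambda^{d_j}\ne1$ for all $j\ge0$. Proposition \ref{DL}
shows that $\pi^{-1}(0)\setminus\{y_1,\ldots,y_r\}$ contributes
nothing. By \eqref{modif} and lemma \ref{jet},
$$P_\lambda(f,\{0\})=\sum_jP_\lambda(f\circ\pi,\{y_j\})
=\sum_jP_\lambda(F_j,\{0\}).$$
Multiplying by $(-1)^{n-1}$ gives the theorem.
\end{proof}

\section{The Block of Maximal Size}

In this section we produce an admissible germ whose eigenspace
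consists of one block of size $n$ and nothing else. The calculation
follows the toric method of Varchenko \cite{Va}; compare also
\cite{MT}, \cite{Sta}.

\begin{prop}\label{max}
Let $n,m\ge2$. Let $p_1,\ldots,p_n>mn$ be distinct primes which do not
divide the order of any element of $\Lambda$. Put
$$G=(x_1\cdots x_n)^{m-1}+\sum_{i=1}^nx_i^{p_i},\qquad
F=x_1\cdots x_n\,G.$$
Then $F$ is $\Lambda$-admissible, and for $\lambda\in\Lambda$ one has
$$Q_\lambda(F)=\begin{cases}B^n_{0,0}&\text{if }\lambda^m=1,\\
0&\text{otherwise.}\end{cases}$$
\end{prop}
\begin{proof}
Let $\epsilon_1,\ldots,\epsilon_n$ be the standard basis of $\Z^n$,
and let $\one$ be its sum. The exponents of $F$ are
$$\nu=m\one,\qquad \nu_i=\one+p_i\epsilon_i.$$
Since $(m-1)\sum1/p_i<1$, the compact faces of the Newton polyhedron
are the simplices spanned by $\{\nu_i\}_{i\in J}$, with or without
$\nu$, where $J$ is a proper subset of $\{1,\ldots,n\}$. So $F$ and
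$G$ are Newton non-degenerate. As $G$ is also convenient, it has an
isolated critical point \cite{Ko}. Its restrictions to the proper
coordinate subspaces are sums of powers of the variables, and have
isolated critical points as well. This gives condition (i) of
definition \ref{adm}. All multiplicities are $1$, which gives (ii).

Take a regular subdivision of the normal fan. On the corresponding
toric variety, $F$ has simple normal crossings near the fibre over
$0$. This fibre is the union of the orbits $O_\sigma$ of those cones
$\sigma$ which meet the open orthant. The points on the strict
transform of $G=0$ contribute nothing. Let $\gamma$ be the compact
face on which the interior points of $\sigma$ take their minimum, and
let $F_\gamma$ be the part of $F$ supported on $\gamma$. What is left
of $O_\sigma$ is the image $Z_\sigma$ of
$\{F_\gamma\ne0\}\subset\G_m^n$. When the local system $\sL$ of
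proposition \ref{DL} is defined on $Z_\sigma$, its pullback to
$\{F_\gamma\neq0\}$ is the Kummer system of $F_\gamma$.

Suppose that some $\omega\in\Z^n$ has a constant value $k$ on
$\gamma$, with $\lambda^k\ne1$. Then $\G_m$ acts on $Z_\sigma$ through
$\omega$, and $\sL$ transforms by a non-trivial Kummer system on
$\G_m$. This forces $H^*_c(Z_\sigma,\sL)=0$. To apply this, choose
$l\notin J$. If $\nu\notin\gamma$, take $\omega=\epsilon_l$, which has
$k=1$. If $\nu\in\gamma$, put $p_J=\prod_{i\in J}p_i$, take
$\omega_i=(m-1)p_J/p_i$ for $i\in J$, and adjust $\omega_l$ so that
the coordinates of $\omega$ add up to $p_J$. This gives $k=mp_J$.
Hence all terms vanish unless $\lambda^m=1$, and in that case only
the faces containing $\nu$ matter.

Assume then that $\lambda^m=1$ and $\nu\in\gamma$, and put $j=|J|$.
The multiplicities along the rays of $\sigma$ are divisible by $m$,
and
$$F_\gamma=(x_1\cdots x_n)^m\Big(1+\sum_{i\in J}y_i\Big),\qquad
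y_i=x^{\nu_i-\nu}.$$
The vectors $\nu_i-\nu=p_i\epsilon_i-(m-1)\one$, for $i\in J$, are
part of a basis of $\Z^n$. Indeed, suppose that $\sum c_i(\nu_i-\nu)$
is integral, with $c_i\in\Q$. The $l$-th coordinate gives
$(m-1)\sum c_i\in\Z$, and the other coordinates then give
$p_ic_i\in\Z$. The $p_i$ are distinct primes not dividing $m-1$, so
all the $c_i$ are integers. It follows that
$$Z_\sigma\cong\G_m^{\,n-j-\dim\sigma}\times W_j,\qquad
W_j=\Big\{y\in\G_m^j\ \Big|\ 1+\sum y_i\ne0\Big\},$$
and that $\sL$ is the Kummer system of $1+\sum y_i$.

On a coordinate subspace of $\A^j$ of positive dimension, with the
hyperplane $1+\sum y_i=0$ removed, this non-trivial Kummer system has
no cohomology. Inclusion and exclusion leaves only the origin, so
$E(W_j,\sL)=(-1)^j$. The cone $\sigma$ therefore contributes
$$(-1)^j(1-uv)^{n-1-j}(-1)^{n-j-\dim\sigma}.$$
The relative interiors of the cones belonging to $\gamma$ partition an
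open convex cone of dimension $n-j$. Hence the signs
$(-1)^{n-j-\dim\sigma}$ add up to $1$. We obtain
$$P_\lambda(F,\{0\})=\sum_{j=0}^{n-1}\binom nj(-1)^j(1-uv)^{n-1-j}
=\frac{(-uv)^n-(-1)^n}{1-uv},$$
which is $(-1)^{n-1}B^n_{0,0}$.
\end{proof}

\section{Adding a variable: local calculation}

Put $C=\P^1\setminus\{0,1,\infty\}$. Let $\sL$ be a rank one local
system of finite order on $C$, all three of whose local monodromies
are non-trivial. Then $H^1_c(C,\sL)$ is a line, and the other groups
vanish. This line is an eigenspace in $H^1$ of a smooth projective
cyclic cover of $\P^1$, so it has type $(1,0)$ or $(0,1)$. We write
$$E(C,\sL)=-\tau(\sL),\qquad\tau(\sL)\in\{u,v\}.$$
Complex conjugation gives
\begin{equation}\label{conj}
\{\tau(\sL),\tau(\sL^{-1})\}=\{u,v\}.
\end{equation}

\begin{prop}\label{beta}
Let $g(z)$ be an isolated singularity in $n-1\ge1$ variables. Let
$a,b,e\ge1$, and put
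$$F=x^a(g-x^b)^e,\qquad k=a+be.$$
Assume that $\lambda^a$, $\lambda^e$ and $\lambda^k$ are different
from $1$ for all $\lambda\in\Lambda$. Then $F$ is
$\Lambda$-admissible, and for $\lambda\in\Lambda$ one has
$$Q_\lambda(F)=\sum_{\mu^b=\lambda^k}\tau(\sL_\mu)\,Q_\mu(g).$$
Here $\sL_\mu$ is the rank one local system on $C$ with monodromies
$\lambda^e\mu^{-1}$, $\lambda^{-e}$, $\mu$ at $0$, $1$, $\infty$.
\end{prop}
\begin{proof}
The three monodromies are non-trivial, since $\mu^b=\lambda^k$ and
$(\mu\lambda^{-e})^b=\lambda^a$. Admissibility holds because $g$ has
an isolated critical point.

Let $X\subset\C^n\times\P^1$ be defined by $x^b=g(z)s$, where $s$ is
the coordinate on $\P^1$. The projection $X\to\C^n$ is an isomorphism
away from $x=g=0$, and its fibre over the origin is $\P^1$. By
\eqref{modif} we have to compute $P_\lambda(F,\P^1)$.

The three points $s=0,1,\infty$ contribute nothing, by lemma
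\ref{circle}. To see this we use the following local coordinates.

At $s=0$, put $x'=x(1-s)^{e/a}$ and $s'=s(1-s)^{be/a}$. Then $X$ is
given by $x'^b=gs'$, and $F=x'^ag^e$. With the weights $(1,b)$ on
$(x',s')$, the function $F$ has weight $a$.

At $s=1$, put $x'=xs^{-1/b}$ and $s'=(1-s)s^{a/(be)}$. Then $X$ is
given by $x'^b=g$, and $F=x'^ks'^e$. With the weights $(0,1)$, it has
weight $e$.

At $s=\infty$, write $t=1/s$, and put $x'=x(t-1)^{e/k}$ and
$t'=t(t-1)^{-be/k}$. Then $X$ is given by $x'^bt'=g$, and $F=x'^k$.
With the weights $(1,-b)$, it has weight $k$.

Over $C$ we have
\begin{equation}\label{overC}
g(z)=\frac{x^b}{s},\qquad F=x^k\Big(\frac{1-s}{s}\Big)^e .
\end{equation}
Locally on $C$, the substitution $x'=xs^{-1/b}$ makes $X$ the product
of a disk with $\{x'^b=g\}$, and makes $F$ the product of $x'^k$ with
an invertible function of $s$. So the cohomology sheaves of
$\psi_F|_C$ are locally constant, and they underlie graded polarizable
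variations of mixed Hodge structure. The Milnor fibre at a point of
$C$ consists of $k$ copies of the Milnor fibre of $g$. The limit Hodge
structure on $\Gr^W$ is not affected by a finite base change, or by
rescaling the parameter. Hence on $\Gr^W$ each copy carries the Hodge
structure of $g$.

The monodromy is read off from \eqref{overC}. We may restrict $s$ to a
compact deformation retract of $C$, and take $F$ small. The family of
Milnor fibres is then obtained by pulling back the Milnor fibration of
$g$ along $(x,s)\mapsto x^b/s$, and composing with the $k$-sheeted
cover $(x,s)\mapsto(F,s)$. On $\Gr^WH_\mu(g)$ the monodromy of $g$ is
the scalar $\mu$. So after the pullback, the loops about $x=0$, $s=0$
and $s=1$ act by $\mu^b$, $\mu^{-1}$ and $1$. The direct image of this
character under the cyclic cover is the sum of the $k$ characters
which pull back to it. A character with values $\lambda$, $\chi_0$,
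$\chi_1$ on the loops about $F=0$, $s=0$, $s=1$ does so if and only if
$$\lambda^k=\mu^b,\qquad\lambda^{-e}\chi_0=\mu^{-1},\qquad
\lambda^e\chi_1=1.$$
As $\lambda^k\ne1$, the eigenvalue $\mu=1$ does not occur. Thus the
$\lambda$-part of $\psi_F|_C$ lies in degree $n-2$, and its $\Gr^W$ is
$$\bigoplus_{\mu^b=\lambda^k}\sL_\mu\otimes\Gr^WH_\mu(g).$$
The graded variations have finite monodromy, so they become constant
on a finite cover of $C$. The Hodge types in this decomposition are
therefore those of the factors $\Gr^WH_\mu(g)$. Taking cohomology with
compact support gives
$$P_\lambda(F,C)=(-1)^{n-2}\sum_{\mu^b=\lambda^k}
E(C,\sL_\mu)\,Q_\mu(g),$$
and the proposition follows.
\end{proof}

\section{The proof of the main Theorem}

We now deduce theorem \ref{main} from theorem \ref{glue} and
propositions \ref{max} and \ref{beta}.

Consider first case (a). Put $\Lambda=\{\lambda_1,\ldots,\lambda_r\}$,
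and let $M$ be a common multiple of the $m_j$. By theorem \ref{glue},
it suffices to find, for each $i$ and each $(p,q)$, a
$\Lambda$-admissible $F$ with
\begin{equation}\label{goal}
Q_{\lambda_i}(F)=B^n_{p,q},\qquad
Q_{\lambda_j}(F)=0\quad\text{for }j\ne i.
\end{equation}
The same theorem then also gives an isolated singularity satisfying
\eqref{goal}. We argue by induction on $n$, for all sets $\Lambda$
with the given orders at once. For $n=1$ the only block is
$B^1_{0,0}=1$, and the isolated singularity $x^{m_i}$ satisfies
\eqref{goal}, because $m_j\nmid m_i$ for $j\neq i$.

Let $n\ge2$. If $(p,q)=(0,0)$, apply proposition \ref{max} with
$m=m_i$. Otherwise \eqref{rec} gives $B^n_{p,q}=\theta B$, where
$\theta\in\{u,v\}$ and $B$ is a block in $n-1$ variables. We use
proposition \ref{beta} with $b=1$, and with positive integers $a,e$
such that
$$(a,e)\equiv(1,-2)\quad\text{or}\quad(a,e)\equiv(-1,2)\mod M.$$
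Then $k\equiv-1$ or $k\equiv1$, respectively. Since all $m_j\ge3$, the
hypotheses of the proposition hold for both choices. For $\lambda_i$,
the two choices give the local systems with monodromies
$$(\lambda_i^{-1},\lambda_i^2,\lambda_i^{-1})\qquad\text{and}\qquad
(\lambda_i,\lambda_i^{-2},\lambda_i).$$
These are inverse to each other. By \eqref{conj}, one of them has
$\tau=\theta$, and we make that choice. The numbers $\lambda_j^k$ have
the orders $m_j$. By induction there is an isolated singularity $g$ in
$n-1$ variables with
$$Q_{\lambda_i^k}(g)=B,\qquad Q_{\lambda_j^k}(g)=0
\quad\text{for }j\ne i.$$
Then $F=x^a(g-x)^e$ satisfies \eqref{goal}. This proves (a).

In case (b) we take $\Lambda=\{-1\}$. A symmetric element of
$\mathcal B_n$ is a sum of terms $B^n_{p,q}+B^n_{q,p}$ with $p>q$, and
of terms $B^n_{p,p}$. Again it suffices to realize each of these by an
admissible germ.

For $p>q$ we use $F=x(g-x^2)$, so that $a=e=1$, $b=2$ and $k=3$. The
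sum in proposition \ref{beta} runs over the two square roots of $-1$,
and the two local systems are inverse to each other. Let $\mu$ be the
root with $\tau(\sL_\mu)=u$. By (a), or by taking $g=z^4$ if $n=2$,
there is a $g$ with $Q_\mu(g)=B^{n-1}_{p-1,q}$. Complex conjugation
gives $Q_{\bar\mu}(g)=B^{n-1}_{q,p-1}$. Hence
$$Q_{-1}(F)=uB^{n-1}_{p-1,q}+vB^{n-1}_{q,p-1}=B^n_{p,q}+B^n_{q,p}.$$

The term $B^n_{0,0}$ is provided by proposition \ref{max} with $m=2$.
For $B^n_{p,p}$ with $p\ge1$, we have $n\ge3$. There is an isolated
singularity $g_0$ in $n-2$ variables with
$Q_{-1}(g_0)=B^{n-2}_{p-1,p-1}$: take $g_0=z^2$ if $n=3$, and use
induction on $n$ otherwise. Put $g=g_0+y^2$, and consider the
admissible germ
$$F=x(g-x)=\frac{g^2}{4}-\Big(x-\frac g2\Big)^2 .$$
By \eqref{TS}, \eqref{square} and \eqref{rec},
$$Q_{-1}(F)=Q_1(g^2/4)=Q_1(g)=uv\,Q_{-1}(g_0)=B^n_{p,p}.$$
This proves (b).

Finally, consider case (c). If $n\ge3$, then (b) gives an isolated
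singularity $g$ in $n-1$ variables with $Q_{-1}(g)=R$. By \eqref{TS},
$f=g+y^2$ has $Q_1(f)=uvR$. If $n=2$, then $R$ is an integer $c\ge0$,
and $\dim H_1(f)$ is one less than the number of branches. We take
$f=x_1^{c+1}+x_2^{c+1}$ if $c\ge1$, and $f=x_1^2+x_2^3$ if $c=0$. This
completes the proof of theorem \ref{main}, and with it that of theorem
\ref{intro}.

\begin{thebibliography}{GLM}

\bibitem[AC]{AC} A'Campo, N.: Sur la monodromie des singularit\'es
isol\'ees d'hypersurfaces complexes, Invent. Math. {\bf 20} (1973),
147--169.

\bibitem[Ar]{Ar} Artal Bartolo, E.: Forme de Jordan de la monodromie
des singularit\'es superisol\'ees de surfaces, Mem. Amer. Math. Soc.
{\bf 109} (1994), no. 525.

\bibitem[DL1]{DL1} Denef, J., Loeser, F.: Motivic Igusa zeta
functions, J. Algebraic Geom. {\bf 7} (1998), 505--537.

\bibitem[DL2]{DL2} Denef, J., Loeser, F.: Motivic exponential
integrals and a motivic Thom--Sebastiani theorem, Duke Math. J.
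{\bf 99} (1999), 285--309.

\bibitem[DL3]{DL3} Denef, J., Loeser, F.: Geometry on arc spaces of
algebraic varieties, in: European Congress of Mathematics (Barcelona,
2000), Progr. Math. {\bf 201}, Birkh\"auser (2001), 327--348.

\bibitem[vG]{vG} van Geemen, B.: Half twists of Hodge structures of
CM-type, J. Math. Soc. Japan {\bf 53} (2001), 813--833.

\bibitem[GLM]{GLM} Guibert, G., Loeser, F., Merle, M.: Iterated
vanishing cycles, convolution, and a motivic analogue of a conjecture
of Steenbrink, Duke Math. J. {\bf 132} (2006), 409--457.

\bibitem[Ko]{Ko} Kouchnirenko, A. G.: Poly\`edres de Newton et nombres
de Milnor, Invent. Math. {\bf 32} (1976), 1--31.

\bibitem[Le]{Le} L\^e D\~ung Tr\'ang: Sur les n\oe uds alg\'ebriques,
Compositio Math. {\bf 25} (1972), 281--321.

\bibitem[Lu]{Lu} Luengo, I.: The $\mu$-constant stratum is not smooth,
Invent. Math. {\bf 90} (1987), 139--152.

\bibitem[Ma]{Ma} Malgrange, B.: Letter to the editors, Invent. Math.
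{\bf 20} (1973), 171--172.

\bibitem[MT]{MT} Matsui, Y., Takeuchi, K.: Motivic Milnor fibers and
Jordan normal forms of Milnor monodromies, Publ. Res. Inst. Math. Sci.
{\bf 50} (2014), 207--226.

\bibitem[Ne]{Ne} N\'emethi, A.: The real Seifert form and the spectral
pairs of isolated hypersurface singularities, Compositio Math.
{\bf 98} (1995), 23--41.

\bibitem[PS]{PS} Paulsen, M., Schreieder, S.: The construction problem
for Hodge numbers modulo an integer, Algebra Number Theory {\bf 13}
(2019), 2427--2434.

\bibitem[Sa1]{Sa1} Saito, M.: Mixed Hodge modules, Publ. Res. Inst.
Math. Sci. {\bf 26} (1990), 221--333.

\bibitem[Sa2]{Sa2} Saito, M.: On Steenbrink's conjecture, Math. Ann.
{\bf 289} (1991), 703--716.

\bibitem[Sch]{Sch} Schreieder, S.: On the construction problem for
Hodge numbers, Geom. Topol. {\bf 19} (2015), 295--342.

\bibitem[Si]{Si} Simpson, C.: The construction problem in K\"ahler
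geometry, in: Different Faces of Geometry, Int. Math. Ser. {\bf 3}
(2004), 365--402.

\bibitem[Sta]{Sta} Stapledon, A.: Formulas for monodromy, Res. Math.
Sci. {\bf 4} (2017), paper no. 8.

\bibitem[St1]{St1} Steenbrink, J. H. M.: Mixed Hodge structure on the
vanishing cohomology, in: Real and Complex Singularities (Oslo, 1976),
Sijthoff and Noordhoff (1977), 525--563.

\bibitem[St2]{St2} Steenbrink, J. H. M.: Mixed Hodge structures
associated with isolated singularities, Proc. Sympos. Pure Math.
{\bf 40}, Part 2 (1983), 513--536.

\bibitem[Sz]{Sz} Szab\'o, E.: Divisorial log terminal singularities,
J. Math. Sci. Univ. Tokyo {\bf 1} (1994), 631--639.

\bibitem[Va]{Va} Varchenko, A. N.: Zeta-function of monodromy and
Newton's diagram, Invent. Math. {\bf 37} (1976), 253--262.

\bibitem[Ve]{Ve} Veys, W.: Monodromy eigenvalues and zeta functions
with differential forms, Adv. Math. {\bf 213} (2007), 341--357.

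\end{thebibliography}

\end{document}
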